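\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\LinH}{\mathsf{LinH}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sS}{\hat\Sigma^b}
\newcommand{\sP}{\hat\Pi^b}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\In}{\mathrm{In}}
\let\phi\varphi

\begin{document}

\title[Consistency of lower bounds for the polynomial hierarchy]
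{On the consistency of lower bounds\\ for the polynomial hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a fragment $\PV$, $S^i_2$ or $T^i_2$ of bounded arithmetic proves a
collapse of the polynomial hierarchy, to any level, only if it already equals the
full theory~$T_2$. In particular, $\PV$ proves such a collapse if and only if it
proves $\NP \subseteq \P/\poly$. We also show that if the polynomial hierarchy is
infinite, then each of these fragments has a model in which it is not contained in
the linear time hierarchy, even with parameters. For $V^0$ this needs no assumption.
Some steps resemble a device used by Thapen to show the consistency of lower bounds
for~$\NEXP$.
\end{abstract}

\maketitle

\section{Introduction}

The theories $\PV \subseteq S^1_2 \subseteq T^1_2 \subseteq S^2_2 \subseteq \dots$,
whose union is~$T_2$, formalize reasoning with concepts from successive levels of the
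polynomial hierarchy~$\PH$~\cite{buss86}. Since we cannot yet prove the standard
conjectures about~$\PH$, it is natural to ask which of them hold in some model of
these theories. Ko\l{}odziejczyk and Thapen~\cite{kt09} name as the main problem of
this area whether $\PH$ is infinite in some model of~$T_2$. This is known to be
equivalent to $T_2$ not being finitely axiomatizable. The harder direction comes from
the following theorem, in which $T^0_2$ means~$\PV$.

\begin{thm}[\cite{kpt, buss95, zambella, jerabek}] \label{the:known}
Let $i \ge 0$. If $T^i_2 \vdash S^{i+1}_2$, then $T^i_2 = T_2$, and $T^i_2$ proves that
$\Sigma^p_{i+1} \subseteq \Delta^p_{i+1}/\poly$ and that $\PH$ collapses.
\end{thm}

For the individual fragments the corresponding problem has remained open. If $T^i_2$
proves that $\PH$ collapses to a level $k$ far above~$i$, the usual argument gives
$T^k_2 = T_2$, but it says nothing about~$T^i_2$. Two partial results are known. Cook
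and Kraj\'{\i}\v{c}ek~\cite{ck} showed that if $\PV$ proves
$\NP \subseteq \P/\poly$, then it proves that $\PH$ collapses to the Boolean hierarchy.
They asked about the converse, and Beyersdorff and M\"uller~\cite{bm} proved it by
formalizing an argument specific to the Boolean hierarchy. Secondly,
Ko\l{}odziejczyk and Thapen~\cite{kt08} showed that the strict version of $\PH$ is
infinite in models of $S^1_2$ where a weak pigeonhole principle fails, and that such
models exist if factoring is hard.

Our main result solves the problem for every fragment, in the same sense in which
Theorem~\ref{the:known} solves it for~$T_2$.

\begin{thm} \label{the:main}
Let $T$ be $\PV$, or $S^i_2$ or $T^i_2$ for some $i \ge 1$. If $T = T_2$, then $T$ proves
that $\PH$ collapses. If $T \neq T_2$, then $T$ has a model in which $\PH$ is infinite.
\end{thm}

Here the levels of $\PH$ are represented by strict formulas, and they stay distinct
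even if advice is allowed; see Definition~\ref{def:collapse}. Thus provable collapses
propagate downwards, which true collapses are not known to do.

\begin{cor} \label{cor:pv}
$\PV$ proves that $\PH$ collapses to some level if and only if $\PV$ proves
$\NP \subseteq \P/\poly$. In particular, unless $\PH$ equals the Boolean hierarchy,
$\PV$ has a model in which $\PH$ is infinite.
\end{cor}

We next consider the conjecture that $\PH$ differs from the linear time
hierarchy~$\LinH$. This is not known to follow from $\PH$ being infinite. Assuming
that factoring is hard, it is consistent with $\PV$ that $\NP \not\subseteq \LinH$,
while for $S^1_2$ the same method reaches only the second level of
$\LinH$~\cite{kt08}. That method needs a failure of the weak pigeonhole principle,
so it cannot apply to the higher fragments. We handle all of $\LinH$ and all
fragments. Write $T^i_2(\NN)$ for $T^i_2$ together with every true universal closure
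of a strict $\Pi^b_{i+1}$ formula.

\begin{thm} \label{the:linh}
Let $i \ge 0$ and suppose $\Sigma^p_{i+1} \not\subseteq \Delta^p_{i+1}/\poly$. Then
$T^i_2(\NN)$ has a model in which $\PH \not\subseteq \LinH$, even with parameters.
\end{thm}

If $\PH$ is infinite, the hypothesis holds for every~$i$. For the two-sorted theory
$V^0$ we need no hypothesis. The version without parameters is the main result
of~\cite{kt09}.

\begin{thm} \label{the:v0}
$V^0$ has a model in which $\PH \not\subseteq \LinH$, even with parameters.
\end{thm}

Finally, one may prefer to represent the levels of $\PH$ by Buss's classes~$\Sigma^b_k$,
in which sharply bounded quantifiers are free. In weak theories these may be larger
than the strict classes. We can separate them too, although here we use a
complexity assumption in place of $T \neq T_2$.

\begin{thm} \label{the:nonstrict}
Let $i \ge 0$ and suppose $\Sigma^p_{i+1} \not\subseteq \Delta^p_{i+1}/\poly$. Then
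$T^i_2(\NN)$ has a model in which, for every~$k$, some bounded formula is not
equivalent to any $\Sigma^b_k$ formula with parameters.
\end{thm}

Our starting point is recent work on exponential time. Atserias, Buss and
M\"uller~\cite{abm} showed that $V^0_2$ is consistent with
$\NEXP \not\subseteq \P/\poly$, by finding a model in which induction fails for a
$\NEXP$ predicate (see~\cite{am} for a related result about~$S^1_2$).
Thapen~\cite{thapen} observed that the failure survives the addition of true axioms
$\forall e \exists U \theta(e,U)$. Witnesses for all $e$ below a bound can be written
in one table, which is fixed independently of the object that causes the failure.

Our proofs have similar steps in the number sort. In Section~\ref{sec:collapse} the failure is
caused by a short sequence~$s$, and we tabulate witnesses to the axioms for every
possible value of $s$ before choosing~$s$. This makes the standard numbers definable,
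and then the arithmetical hierarchy keeps the levels of $\PH$ apart. In
Sections~\ref{sec:linh} and~\ref{sec:nonstrict} we fix true witnesses for all but one
of many instances of a hard problem, and absorb them as advice.

Several ingredients are borrowed. Substructures with a definable standard cut
go back to Paris and Kirby~\cite{pk}. Closing under polynomially many witnesses at
a time is in the spirit of~\cite{zambella, ct, jt}. Lemma~\ref{lem:finite} is a
variant of the counting argument of~\cite{kpt}, and Lemma~\ref{lem:perfect} is a
variant of a construction of Paris and Mills~\cite{pm}. Hiding a long string from a
model which has all the short ones follows~\cite{kt09}.

We do not prove that any fragment differs from~$T_2$, and our results say nothing
new about models of $T_2$ itself. We assume some familiarity with bounded arithmetic,
for which see~\cite{buss86, krajicek}, and now fix notation.

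\medskip

All first-order theories are in the language of~$\PV$, which has a symbol for each
polynomial time algorithm. The theory $\PV$ is universal. It proves induction for open
formulas, and proves each sharply bounded formula equivalent to an open one. For
convenience we let $S^0_2$ and $T^0_2$ both mean~$\PV$.

A \emph{strict} $\Sigma^b_k$ formula, or $\sS_k$ formula, consists of at most $k$
alternating blocks of bounded quantifiers in front of an open formula, where the first
of the $k$ blocks is existential and blocks may be empty. The class $\sP_k$ is dual.
These formulas describe the machines that define $\Sigma^p_k$ and~$\Pi^p_k$. The
$\Delta_0$ formulas are the bounded formulas in the language of ordered rings. They
define exactly the relations in~$\LinH$~\cite{wrathall}.

A \emph{list} is a number $X$ coding a sequence, with entries $(X)_\ell$ for
$\ell < \len(X)$. We write $x \in X$ if $x$ is an entry, and note that quantification
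over entries is sharply bounded. We use the following standard facts, for $i \ge 1$.

\begin{enumerate}
\item[(F1)] Over $\PV$, the theories $S^i_2$ and $T^i_2$ are axiomatized by length
induction and by induction, respectively, for $\sS_i$ formulas~\cite{pollett}.
The theory $S^i_2$ proves length induction for all $\Pi^b_i$ formulas.
\item[(F2)] $S^i_2$ proves strong $\Sigma^b_i$ replacement~\cite{buss90}. That is, for
$\rho \in \Sigma^b_i$ and a term~$t$, for every list $X$ there is a list $Y$ such that
for each $x \in X$, if $\rho(x,y)$ holds for some $y \le t(x)$, then it holds for some
$y \le t(x)$ in~$Y$.
\item[(F3)] $T^i_2$ defines the functions computable in polynomial time with a
$\Sigma^p_i$ oracle, and proves their defining equations and induction for open
formulas involving them~\cite{buss90, kpt}.
\end{enumerate}

\section{$\PH$ and $\Sigma^p_k$} \label{sec:collapse}

We adopt a generous notion of collapse, since this makes the theorem stronger.

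\begin{defi} \label{def:collapse}
Let $K \vDash \PV$. We say that $\PH$ \emph{collapses to level $k$ in~$K$} if, for every
bounded formula $\phi(x)$ and every $b \in K$, there are a $\sS_k$ formula $\psi$ and
a parameter $p \in K$ such that
\[
K \vDash \forall x{<}b, \ \phi(x) \leftrightarrow \psi(x,p).
\]
If there is no such~$k$, then $\PH$ is \emph{infinite in~$K$}. A theory \emph{proves that
$\PH$ collapses} if for some $k$ it collapses to level $k$ in every model of the theory.
\end{defi}

The parameter $p$ plays the role of advice, so this covers both uniform and
nonuniform collapses. If $\PH$ is infinite in~$K$, then by the usual induction on
formulas, for every $k \ge 1$ there is a $\sS_k$ formula which, on some interval, is
not equivalent to any $\sP_k$ formula with parameters.

We now isolate the property of our theories that we need. For a formula
$\theta(x,y)$, let $\Tab_\theta$ be the sentence
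\[
\forall X \, \exists Y \, \forall x {\in} X \, \exists y {\in} Y \, \theta(x,y).
\]
It says that witnesses for a whole list of inputs can be put in one table.

\begin{defi}
A theory $T$ is \emph{tabular} if there is $i \ge 0$ such that $T \vdash S^i_2$ and $T$ is
axiomatized over $\PV$ by sentences $\forall x \exists y \, \theta(x,y)$ for which
$\theta \in \sP_{i+1}$ and $T \vdash \Tab_\theta$.
\end{defi}

If this holds for~$i$, then it holds for every larger $i'$ such that $T \vdash S^{i'}_2$.

\begin{lem} \label{lem:examples}
The theories $\PV$, $S^i_2$, $T^i_2$ and $T^i_2(\NN)$ are tabular.
\end{lem}

\begin{proof}
For $\PV$ there is nothing to prove. Let $i \ge 1$. Length induction for a $\sS_i$
formula $\phi$ can be written as $\forall x \exists y \, \theta(x,y)$, where $x$ codes a
number $a$ and the parameters of~$\phi$, and $\theta$ is
\[
\neg\phi(0) \ \vee \ \phi(|a|) \ \vee \ \bigl(y < |a| \wedge \phi(y) \wedge \neg\phi(y+1)\bigr).
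\]
This is equivalent to a $\sP_{i+1}$ formula. To prove $\Tab_\theta$ in $S^i_2$, let $Y$
list all numbers up to~$|X|$. For $T^i_2$ we replace $|a|$ by~$a$, and use (F3) to
compute $Y$ by running a binary search for each entry of~$X$. The extra axioms of
$T^i_2(\NN)$ have the required form, with $y$ a dummy variable.
\end{proof}

There is also an analogue of the theory studied in~\cite{thapen}. For fixed~$j$, take
$\PV$ together with all true sentences $\forall x \exists y \, \theta$ with
$\theta \in \sP_j$. This theory is tabular, because $\Tab_\theta$ follows from
$\forall X \exists Y \forall \ell{<}\len(X) \, \theta((X)_\ell,(Y)_\ell)$, which is
equivalent to a true sentence of the same form. So the following covers it as well.

\begin{prop} \label{pro:tabular}
If $T$ is tabular and $T \nvdash T_2$, then $T$ has a model in which $\PH$ is infinite.
\end{prop}

We first build a model which can define the standard numbers, but which is itself
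of low complexity. Below, $A'$ is the Turing jump of~$A$.

\begin{lem} \label{lem:cut}
Let $T$ be tabular with $T \nvdash T_2$, and let $A \subseteq \NN$ compute a set of
axioms for~$T$. There is a countable model $K \vDash T$ such that
\begin{enumerate}
\item $\NN$ is defined in $K$ by a bounded formula with parameters;
\item for some $d \in K$ we have $A = \{ j \in \NN : \bit(d,j) = 1 \}$;
\item $K$ has a presentation whose atomic diagram is computable from~$A'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ be greatest such that $T \vdash S^i_2$. Then $T$ is tabular with this~$i$. By
(F1), length induction fails for some $\sS_{i+1}$ formula in some model $M_0 \vDash T$.
Write this formula as $\sigma(z,a) := \exists y \, \pi(z,a,y)$, where $\pi \in \sP_i$
includes the bound on~$y$. So there are $a \in M_0$ and a length $n \in M_0$ with
\begin{equation} \label{eq:failure}
M_0 \vDash \sigma(0,a) \wedge \forall z{<}n \, [\sigma(z,a) \rightarrow \sigma(z+1,a)]
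\wedge \neg\sigma(n,a).
\end{equation}

Add to the language constants $a, s, d$ and $e_j, w_j$ for $j \in \NN$. Say that a closed
term has \emph{rank at most~$j$} if its new constants are among
$a, s, d$, $e_0, \dots, e_j$ and $w_0, \dots, w_{j-1}$. Fix an $A$-computable enumeration
$(\theta_j, t_j)_{j \in \NN}$ of all pairs in which $T \vdash \Tab_{\theta_j}$ and $t_j$ is
a closed term. By inserting trivial pairs, we arrange that $e_l$ or $w_l$ occurs in
$t_j$ only if $l<j$. Let $T^*$ consist of $T$ and, for each $j \in \NN$, the axioms
\begin{enumerate}
\item[(a)] $\len(s) > j$, and $\bit(d,j) = 1$ or $\bit(d,j)=0$ according to whether $j \in A$;
\item[(b)] $\theta_j(t_j, e_j)$;
\item[(c)] $\pi((s)_j, a, w_j)$;
\item[(d)] $\forall z{<}\len(s) \, [z \ge j \rightarrow \neg\pi((s)_z, a, u)]$, for each
closed term $u$ of rank at most~$j$.
\end{enumerate}

We claim that $T^*$ is consistent. Take finitely many of the new axioms, involving
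only indices $j<m$. We satisfy them in~$M_0$. Interpret $a$ as in~(\ref{eq:failure})
and $d$ as a standard number with the right first $m$ bits. The difficulty is that
the witnesses $e_j$ depend on~$s$, while $s$ has to avoid everything that can be
computed from them. So we tabulate witnesses for all values of $s$ in advance.

Let $B_0$ be a list containing $a$, $d$ and every sequence of length $m$ with entries at
most~$n$. It exists because $m$ is standard and $n$ is a length. For $j = 0, \dots, m-1$,
given~$B_j$, do the following.

First list all values that $t_j$ takes when its new constants are replaced by entries
of~$B_j$. Apply $\Tab_{\theta_j}$ to this list, and append the resulting table to $B_j$
to get~$B'_j$. Next let $U_j$ list all values taken by the finitely many terms $u$ in
our axioms~(d), when their new constants are replaced by entries of~$B'_j$. Consider
\[
\chi_j(z) \ := \ \exists y {\in} U_j \, \pi(z,a,y).
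\]
This formula is $\Pi^b_i$, so it satisfies length induction in~$M_0$. It implies
$\sigma(z,a)$, so $\chi_j(n)$ is false. Hence there is $s_j \le n$ such that
$\chi_j(s_j)$ is false and either $s_j = 0$ or $\chi_j(s_j - 1)$ is true. In both cases
$\sigma(s_j,a)$ holds, by~(\ref{eq:failure}). Choose $w_j$ with $\pi(s_j,a,w_j)$ and
append it to $B'_j$ to get~$B_{j+1}$.

Only now do we interpret~$s$, as the sequence $(s_0, \dots, s_{m-1})$. This is an entry
of~$B_0$. Suppose that $e_l \in B'_l$ has been chosen for each $l<j$. Then all new
constants in $t_j$ denote entries of~$B_j$, so we can choose $e_j \in B'_j$
satisfying~(b). Axioms (a) and (c) are clear. For~(d), if $u$ has rank at most $j$
and $j \le z < m$, then all new constants in $u$ denote entries of~$B'_z$. So the value
of $u$ is in~$U_z$, and $\neg\pi(s_z,a,u)$ holds because $\chi_z(s_z)$ is false. This
proves the claim.

Since $T^*$ is consistent and computably enumerable in~$A$, it has a completion
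computable from~$A'$. Let $M$ be a model of this completion, and let $K$ be the
substructure formed by the values of closed terms. Then (2) and (3) hold, and
$K \vDash \PV$.

For $i \ge 1$, fact (F2) says that $T \vdash \Tab_\theta$ whenever $\theta$ has the form
\[
\exists y'{\le}t(x) \, \rho(x,y') \ \rightarrow \ y \le t(x) \wedge \rho(x,y)
\]
with $\rho \in \sS_i$. So by (b) and the Tarski--Vaught argument, $\sS_i$ formulas are
absolute between $K$ and~$M$. For $i=0$ this is trivial. It follows that a $\sP_{i+1}$
formula with parameters in $K$ which is true in $M$ is true in~$K$. Applying (b) to the
axioms of~$T$, we get $K \vDash T$.

Finally, the formula $z < \len(s) \wedge \sigma((s)_z,a)$ defines $\NN$ in~$K$. It holds for
standard $z$ by (a) and~(c). It fails for nonstandard $z$ by~(d), because every element
of $K$ is the value of a term of standard rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tabular}]
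Take $A$ and $K$ as in the lemma, and fix $k \ge 1$. Let $\psi(x,p)$ be a $\sS_k$ formula
with parameters. By~(3), the set $\{ j \in \NN : K \vDash \psi(j,p) \}$ is $\Sigma^0_k$
in~$A'$, and hence $\Sigma^0_{k+1}$ in~$A$.

Let $\zeta(x)$ be an arithmetical formula with oracle $A$ which defines a set that is
not $\Sigma^0_{k+1}$ in~$A$. Relativize its quantifiers to the definition of~$\NN$,
bounding them by $\len(s)$, and replace the oracle by the bits of~$d$. The result is a
bounded formula which, in~$K$, agrees with $\zeta$ on standard inputs. We may write it
as $\phi(\langle x,a,s,d\rangle)$, where $\phi$ has no parameters. Choose $b \in K$ above
$\langle x,a,s,d\rangle$ for all $x \le \len(s)$. By the previous paragraph, no $\sS_k$
formula with parameters agrees with $\phi$ below~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:pv}]
If $T \neq T_2$, apply Lemma~\ref{lem:examples} and Proposition~\ref{pro:tabular}. If
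$T = T_2$, then $T = T^j_2 = S^{j+1}_2$ for some~$j$, so $T$ proves a collapse by
Theorem~\ref{the:known}. This is a collapse to a strict class, since $T_2$ proves every
$\Sigma^b_k$ formula equivalent to a strict one.

For the corollary, if $\PV$ proves a collapse then $\PV = T_2$, so $\PV$ proves
$\NP \subseteq \P/\poly$ by Theorem~\ref{the:known}. Conversely, if $\PV$ proves
$\NP \subseteq \P/\poly$ then it proves that $\PH$ collapses to the Boolean
hierarchy~\cite{ck}, and so this collapse is also true.
\end{proof}

\section{$\PH$ and $\LinH$} \label{sec:linh}

We say that $\PH \not\subseteq \LinH$ \emph{with parameters} holds in $K$ if there is a
bounded formula $\phi(x)$ such that
$K \nvDash \forall x \, [\phi(x) \leftrightarrow \psi(x,p)]$ for every $\Delta_0$ formula
$\psi$ and every $p \in K$. Counting alternations will not give this, since $\psi$ may
have any number of them. Instead we make the bits of a long string definable from
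short parameters, and let $\phi$ ask whether the string exists.

Fix $i \ge 0$ and a language $L$ in $\Sigma^p_{i+1}$ but not in $\Delta^p_{i+1}/\poly$.
Define $L$ by $\sigma(x) := \exists w \, \pi(x,w)$, where $\pi \in \sP_i$ includes the bound
on~$w$. We call $w$ a \emph{witness} for $x$ if $\pi(x,w)$ holds. Let $\FF$ be the class of
functions computable in polynomial time with a $\Sigma^p_i$ oracle.

A subset $K$ of a model $M$ of true arithmetic is \emph{closed} if it is closed
under~$\FF$, and $\cl(X)$ is the least closed set containing~$X$. By binary search,
functions in $\FF$ find witnesses to $\sS_i$ formulas and to the $\sS_i$ induction axioms.
So if $K$ is closed, then $\sS_i$ formulas are absolute between $K$ and~$M$, and
$K \vDash T^i_2(\NN)$.

For a sequence~$\vec w$, let $\vec w^{\,c}$ be $\vec w$ with the entry $w_c$ replaced by~$0$.

\begin{lem} \label{lem:finite}
Let $f \in \FF$ and let $v_1, v_2, \dots$ be strings with $|v_n| \le n^{O(1)}$. For infinitely
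many $n$ there are $x_0, \dots, x_{n-1} < 2^n$, with witnesses $w_0, \dots, w_{n-1}$, such
that for no $c<n$ is $f(v_n, \vec x, \vec w^{\,c}, c)$ a witness for~$x_c$.
\end{lem}

\begin{proof}
Suppose this fails for all large~$n$. Let $L_n = L \cap [0,2^n)$ and fix one witness for
each member of~$L_n$. Given $Q \subseteq L_n$ of size $n-1$ and $x \notin Q$, list
$Q \cup \{x\}$ in increasing order as~$\vec x$, with $x = x_c$. Say that $Q$ \emph{solves}
$x$ if $f(v_n,\vec x,\vec w^{\,c},c)$ is a witness for~$x$. This uses only the fixed
witnesses for members of~$Q$.

By assumption, every $n$-element set $R \subseteq L_n$ has a member $x$ which is solved by
$R \setminus \{x\}$. So if $V \subseteq L_n$ has size $N \ge 2n$, then some $Q \subseteq V$
solves at least
\[
\binom{N}{n} \Big/ \binom{N}{n-1} \ = \ \frac{N-n+1}{n} \ \ge \ \frac{N}{2n}
\]
members of~$V$. Start with $V = L_n$ and repeatedly remove the members solved by such
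a~$Q$. After $O(n^2)$ rounds fewer than $2n$ remain. Take as advice $v_n$, the sets $Q$ and
the remaining members, together with the fixed witnesses for all these numbers. Then
$x \in L_n$ if and only if $x$ is a remaining member or is solved by one of the sets~$Q$.
This puts $L$ in $\Delta^p_{i+1}/\poly$, a contradiction.
\end{proof}

Fix $g \in \NN$ such that, for large~$n$, the codes of such sequences $\vec x$ and $\vec w$ have
length at most~$n^g$. Write $n_k$ for $n^{g 2^k}$, so that $n_{k+1} = n_k^2$.

\begin{lem} \label{lem:model}
There is a countable model $M$ of true arithmetic containing nonstandard numbers
$\nu \le n$, sequences $\vec x, \vec w$ with $n$ entries, and numbers $y_k < 2^{n_{k+1}}$ for
standard $k \ge 1$, such that the following hold for all $f \in \FF$ and all standard
$l \ge k \ge 1$.
\begin{enumerate}
\item For all $c<n$, we have $x_c < 2^n$ and $w_c$ is a witness for~$x_c$.
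\item For all $c<n$ and $z < n^\nu$, the number $f(\vec x, \vec w^{\,c}, y_1, \dots, y_k, z)$ is
not a witness for~$x_c$.
\item For all $z$ with $|z| \le n_{k+1}/2$, we have $y_k \neq f(z, y_{k+1}, \dots, y_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness it is enough to satisfy finitely many of these conditions in~$\NN$,
with $\nu$ any given standard number and $n$ large. Suppose they mention only
$y_1, \dots, y_m$. For each large~$n$, choose $y_m, \dots, y_1$ in this order to
satisfy~(3). This is possible because only $O(2^{n_{k+1}/2})$ values of $y_k$ are
excluded. Let $v_n$ code these numbers. Let $f^* \in \FF$ try each of the finitely many
functions in~(2) on every $z<n^\nu$, and output a witness for $x_c$ if it sees one.
Apply Lemma~\ref{lem:finite} to~$f^*$.
\end{proof}

Fix such an~$M$. Let $I$ be the set of elements of $M$ that are below $n^t$ for some
standard~$t$. The next lemma lets us define arbitrary external subsets of~$I$.

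Let $q = \lfloor n^{1/4} \rfloor$, and identify quadruples of numbers below $q$ with numbers
below $q^4 \le n$. Writing $z[l]$ for the $l$th digit of $z$ in base~$q$, put
\[
\In(z,k,t,\vec x) \ := \ \exists j{<}q \, \forall l{<}t \ \sigma(x_{(k,j,l,z[l])}).
\]
We only use this for standard~$t$, so we may sharply bound $l$ and regard it as a
$\Sigma^b_{i+1}$ formula.

\begin{lem} \label{lem:coding}
For $k \ge 1$, let $t_k \ge 1$ be standard and let $A_k$ be any set of elements of $M$
below~$q^{t_k}$. There is a set $W$ of entries of $\vec w$ with the following property.
Let $M' \succeq M$, and let $Z$ be the set of $z \in M'$ such that $z^t < n^\nu$ for all
standard~$t$. If $K \subseteq M'$ is closed and
\[
I \cup W \cup \{\vec x\} \ \subseteq \ K \ \subseteq \ \cl(Z \cup W \cup \{\vec x, y_1, y_2, \dots\}),
\]
then $z < q^{t_k} \wedge \In(z,k,t_k,\vec x)$ defines $A_k$ in~$K$, for every~$k$.
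\end{lem}

\begin{proof}
Since $M$ is countable, we can enumerate $A_k$ as $\{ z_{k,j} : j \in J_k \}$ with
$J_k \subseteq \NN$. Let
\[
C = \{ (k,j,l,z_{k,j}[l]) : k \ge 1, \ j \in J_k, \ l < t_k \},
\qquad W = \{ w_c : c \in C \}.
\]
It is enough to show, for $c<n$ in~$K$, that $K \vDash \sigma(x_c)$ if and only if $c \in C$.
If $c \in C$ then $K$ contains the witness~$w_c$.

Suppose $c \notin C$. Any element of $K$ is computed by a function in $\FF$ from~$\vec x$,
finitely many~$y_k$, finitely many members of~$Z$, and finitely many $w_{c'}$ with
$c' \in C$. These $w_{c'}$ can be read from $\vec w^{\,c}$, given their indices. The indices
lie in~$Z$, and $Z$ is closed under pairing. So the element has the form
$f(\vec x,\vec w^{\,c},y_1,\dots,y_k,z)$ with $z<n^\nu$. By Lemma~\ref{lem:model}(2) it is
not a witness for $x_c$ in~$M'$, and hence not in~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:linh}]
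Let $A_k = \{ c < n_{k+1} : \bit(y_k,c) = 1 \}$, and choose standard $t_k$ with
$n_{k+1} \le q^{t_k}$. Take $W$ from Lemma~\ref{lem:coding}, which we use with $M' = M$.
Let $\phi$ be the $\Sigma^b_{i+2}$ formula which, on input $\langle \vec x, k, t, 2^m \rangle$,
says
\[
\exists y{<}2^{m^2} \, \forall c{<}m^2, \ \bit(y,c) = 1 \leftrightarrow \In(c,k,t,\vec x).
\]
Let $a_k = \langle \vec x,k,t_k,2^{n_k} \rangle$. This has length $O(n_k)$, where $O$ always hides
a standard constant. Put
\[
K_0 = \cl(I \cup W \cup \{\vec x, y_1, y_2, \dots\}).
\]
For every closed $K$ with $I \cup W \cup \{\vec x\} \subseteq K \subseteq K_0$, we have $a_k \in K$, and
Lemma~\ref{lem:coding} gives
\begin{equation} \label{eq:phi}
K \vDash \phi(a_k) \quad \Longleftrightarrow \quad y_k \in K.
\end{equation}

Every element of $K_0$ has its length in~$I$. So we can enumerate all pairs of a
$\Delta_0$ formula and an element of $K_0$ as $(\psi_k,p_k)_{k \ge 1}$, with repetitions, in
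such a way that $|p_k| \le n_k$. Notice that all quantifiers in $\psi_k(a_k,p_k)$ range
over numbers of length~$O(n_k)$.

We define closed sets $K_0 \supseteq K_1 \supseteq \cdots$ such that $K_k$ contains $y_l$ for
all $l>k$. Given $K_{k-1}$, let
\[
K_{k-1}^- = \cl \bigl( \{ z \in K_{k-1} : |z| = O(n_k) \} \cup \{ y_l : l>k \} \bigr).
\]
This is contained in $K_{k-1}$ and has the same elements of length~$O(n_k)$. It does not
contain~$y_k$, by Lemma~\ref{lem:model}(3), since finitely many numbers of length
$O(n_k)$ are coded by one of length at most $n_{k+1}/2$. If $p_k \in K_{k-1}$ and
$K_{k-1} \vDash \psi_k(a_k,p_k)$, let $K_k = K^-_{k-1}$. Otherwise let $K_k = K_{k-1}$.

Let $K = \bigcap_k K_k$. It is closed, so it is a model of $T^i_2(\NN)$. For each $k \ge 1$
it has the same elements of length $O(n_k)$ as~$K_{k-1}$. In particular it contains
$I \cup W \cup \{\vec x\}$, so (\ref{eq:phi}) applies. Also $|y_k| \le n_{k+1}$, so $y_k \in K$ if
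and only if $y_k \in K_k$. Hence whenever $p_k \in K$,
\[
K \vDash \psi_k(a_k,p_k) \iff K_{k-1} \vDash \psi_k(a_k,p_k) \iff y_k \notin K
\iff K \vDash \neg\phi(a_k).
\]
So $\phi$ is not equivalent in $K$ to any $\Delta_0$ formula with parameters.
\end{proof}

In $V^0$ there are separate sorts for numbers and strings~\cite{cn}. The class $\PH$
is represented by bounded formulas, and $\LinH$ by those in which all quantifier
bounds are linear~\cite{kt09}.

\begin{proof}[Proof of Theorem~\ref{the:v0}]
We repeat the argument, treating $\vec x$, $\vec w$, the $y_k$ and the $a_k$ as strings. Let
$\FF$ be the class of uniform $\AC^0$ functions. Let $\pi(x,w)$ be the $\Sigma^B_0$ formula
saying that $w$ lists the parities of the prefixes of~$x$, so that every string has
a witness.

If Lemma~\ref{lem:finite} failed, the advice in its proof would give a witness for
every string of length~$n$. We could find it by trying all sets $Q$ in parallel and
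checking the results with~$\pi$. This gives constant-depth, polynomial-size circuits
for parity, which is impossible~\cite{ajtai, fss}. So the lemma holds. The function
$f^*$ in Lemma~\ref{lem:model} is again in~$\FF$, since it makes polynomially many
attempts in parallel, and the counting for~(3) is unchanged.

The structures $K$ now have $I$ as their number sort. Their string sort is a family of
strings from~$M$, with lengths in~$I$, which is closed under $\FF$ with number arguments
from~$I$. Any such structure satisfies $V^0$, and $\Sigma^B_0$ formulas are absolute between
it and~$M$. Lemma~\ref{lem:coding} holds with $M' = M$ and with $I$ in place of~$Z$, by the
same proof; the digit function in $\In$ is $\Delta_0$-definable. Finally, a linearly bounded
formula whose arguments have size $O(n_k)$ depends only on the numbers and on the
strings of length~$O(n_k)$. So the construction of $K$ from $K_0$ goes through as before.
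\end{proof}

\section{$\PH$ and $\Sigma^b_k$} \label{sec:nonstrict}

The separating formulas in Section~\ref{sec:collapse} are built from one $\sS_{i+1}$
formula using only connectives and sharply bounded quantifiers. So they all lie in
Buss's class $\Sigma^b_{i+2}$, and Theorem~\ref{the:nonstrict} needs a different model. We
arrange that sharply bounded quantifiers range over a countable set, while bounded
quantifiers can range over all reals. The projective hierarchy then takes the place
of the arithmetical hierarchy.

Keep $M$, $n$, $\nu$ and $I$ from Section~\ref{sec:linh}, in the first-order setting. Put
$\mu = \lfloor \nu^{1/3} \rfloor$, $h = \mu|n|$ and $r = \mu h$. Then $r \in I$, and
$(2^r)^t < n^\nu$ for all standard~$t$. We think of a number below $2^r$ as $\mu$ blocks of
$h$ bits each.

\begin{lem} \label{lem:perfect}
There are an extension $M' \succeq M$, elements $u_\alpha < 2^r$ of $M'$ for
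$\alpha \in 2^\NN$, and positions $c_j \in M$ with $jh \le c_j < (j+1)h$ for $j \in \NN$, such that
\begin{enumerate}
\item every element of $M'$ has the form $F(u_{\alpha_1}, \dots, u_{\alpha_t})$, where $F$ is a
function definable in $M$ with parameters;
\item $I$ is an initial segment of~$M'$;
\item $\bit(u_\alpha, c_j) = \alpha(j)$ for all $\alpha$ and~$j$;
\item for each formula $\chi$ with parameters in~$M$, the set of tuples
$(\alpha_1,\dots,\alpha_t)$ such that $M' \vDash \chi(u_{\alpha_1},\dots,u_{\alpha_t})$ is Borel.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be the interval $[0,2^r)$ of~$M$. For standard~$t$, call a definable subset of $S^t$
\emph{large} if its density, computed in~$M$, is at least $n^{-e}$ for some standard~$e$.
Let $F_0, F_1, \dots$ enumerate the definable functions which map some $S^t$ into
$[0,n^e)$, for some standard $t$ and~$e$. Any such function is constant on a large subset
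of any given large set.

We construct large sets $D_j$ of tuples $(u_\tau)$, indexed by the binary strings $\tau$ of
length~$j$. We start with $D_0 = S$ and ensure that
\begin{enumerate}
\item[(a)] if a tuple is in $D_{j+1}$, and for each $\tau$ of length $j$ we select one of
$u_{\tau 0}$ and $u_{\tau 1}$, then the selected tuple is in~$D_j$;
\item[(b)] on $D_{j+1}$ we have $\bit(u_{\tau 0},c_j) = 0$ and $\bit(u_{\tau 1},c_j) = 1$ for
all~$\tau$;
\item[(c)] for $l \le j$, each expression $F_l(u_{\tau_1},\dots,u_{\tau_t})$ is constant
on~$D_{j+1}$.
\end{enumerate}
Suppose $D_j$ is given. If a set $D$ of tuples $(u,\vec v)$ has density~$\delta$, then by the
Cauchy--Schwarz inequality the set of $(u,u',\vec v)$ with both $(u,\vec v)$ and $(u',\vec v)$
in $D$ has density at least~$\delta^2$. Applying this to each of the $2^j$ coordinates in
turn, we see that the set $D'$ of all tuples satisfying (a) is large.

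A uniformly random tuple shows the pattern in (b) at any given position with
probability $\epsilon = 2^{-2^{j+1}}$, independently for different positions. So the
tuples which show it nowhere in block $j$ have density $(1-\epsilon)^h$. This is below
$n^{-e}$ for every standard~$e$, because $\epsilon$ is standard and $h/|n|$ is not. Hence a
large subset of $D'$ shows the pattern somewhere in block~$j$. Since $h \in I$, a large
subset shows it at one fixed position~$c_j$. Shrinking finitely many more times
gives~(c).

Now take distinct $\alpha_1, \dots, \alpha_t \in 2^\NN$ and a function $F_l$ of arity~$t$. Suppose
$j>l$ and the restrictions $\alpha_1{\restriction}j, \dots, \alpha_t{\restriction}j$ are distinct.
By~(c), $F_l(u_{\alpha_1\restriction j},\dots,u_{\alpha_t\restriction j})$ is constant on~$D_j$,
and by~(a) its value does not change as $j$ increases. Call this value
$F_l[\alpha_1,\dots,\alpha_t]$. Add constants $u_\alpha$, and extend the elementary diagram of $M$ by
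the sentences $u_\alpha<2^r$ and all equations
\[
F_l(u_{\alpha_1},\dots,u_{\alpha_t}) = F_l[\alpha_1,\dots,\alpha_t].
\]
Finitely many of these can be satisfied in~$M$, by taking any tuple in $D_j$ for large $j$ and
interpreting $u_\alpha$ as its coordinate $\alpha{\restriction}j$. So this theory has a model.
Let $M'$ be the definable closure of $M$ and the $u_\alpha$ in that model. True arithmetic has
definable Skolem functions, so $M' \succeq M$, and (1) holds.

For~(2), if $F(u_{\alpha_1},\dots,u_{\alpha_t}) < n^e$, then this element is also the value of
$\min(F,n^e)$. That function is some~$F_l$, so the element is in~$M$. Item (3) follows from
(a) and~(b). For~(4), the characteristic function of $\chi$ is some~$F_l$, and
$F_l[\alpha_1,\dots,\alpha_t]$ is locally constant on the open set of tuples with distinct
entries. Tuples with repeated entries fall into finitely many cases, each handled by
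identifying variables in~$\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:nonstrict}]
Take $W$ from Lemma~\ref{lem:coding} for the set $A_1 = \{ c_j : j \in \NN \}$, with the other
sets $A_k$ empty. Working in~$M'$, let
\[
K = \cl \bigl( \{ z \in M' : z < 2^r \} \cup W \cup \{\vec x\} \bigr).
\]
Then $K \vDash T^i_2(\NN)$. The set $K$ contains~$I$, and all numbers below $2^r$ lie in~$Z$. So
by Lemma~\ref{lem:coding}, $A_1$ is defined in $K$ by a bounded formula with parameters. By
Lemma~\ref{lem:perfect}(2), all lengths of elements of $K$ lie in the countable set~$I$.

We first bound the complexity of $\Sigma^b_k$ formulas. Call a tuple
$(F,\alpha_1,\dots,\alpha_t)$ a \emph{name} for $F(u_{\alpha_1},\dots,u_{\alpha_t})$. There are
countably many~$F$, so the names form a Polish space. By Lemma~\ref{lem:perfect}(4), every
relation definable in $M'$ with parameters from $M$ gives a Borel relation on names. The
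set of names for elements of $K$ is Borel. Indeed, $K$ is the union of the countably many
definable sets
\[
\{ f(\vec x, \vec v, \vec z) : \vec z < 2^r \},
\]
where $f \in \FF$ and $\vec v$ is a finite tuple from~$W$.

It follows by induction on formulas that, for $k \ge 1$, the tuples of names which satisfy a
given $\Sigma^b_k$ formula in $K$ form a $\boldsymbol{\Sigma}^1_k$ set, and dually for
$\Pi^b_k$. Open formulas give Borel sets. A sharply bounded quantifier is a union or
intersection indexed by~$I$, and the Borel and projective classes are closed under
countable unions and intersections~\cite{kechris}. A bounded existential quantifier is a
projection along the Borel set of names for elements of~$K$. In particular, for
$\psi \in \Sigma^b_k$ and $p \in K$,
\begin{equation} \label{eq:projective}
\{ \alpha \in 2^\NN : K \vDash \psi(u_\alpha,p) \} \ \text{ is } \boldsymbol{\Sigma}^1_k.
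\end{equation}

On the other hand, bounded formulas interpret full second-order arithmetic in~$K$. The
standard numbers are exactly the numbers $\lfloor c/h \rfloor$ for $c \in A_1$. An element $u<2^r$
represents the set
\[
\{ \lfloor c/h \rfloor : c \in A_1, \ \bit(u,c) = 1 \} \subseteq \NN,
\]
and every subset of $\NN$ is represented, since $u_\alpha$ represents~$\alpha$. Let $\zeta(\alpha)$
be a formula of second-order arithmetic defining a set of reals which is not
$\boldsymbol{\Sigma}^1_k$; for example, diagonalize against the usual universal set. Its
interpretation is a bounded formula $\zeta^*(u,p_0)$, with a parameter $p_0 \in K$, such that
$K \vDash \zeta^*(u_\alpha,p_0)$ if and only if $\zeta(\alpha)$ is true. Let
$\phi(\langle u,v \rangle) := \zeta^*(u,v)$. By~(\ref{eq:projective}), $\phi$ is not equivalent in
$K$ to any $\Sigma^b_k$ formula with parameters.
\end{proof}

We close with two comments on what these models show. First, as
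in~\cite{abm, thapen, kt09}, the separating formulas need not be hard in the real world.
The formula $\phi$ in Section~\ref{sec:linh} is an instance of comprehension, and so is
always true in~$\NN$. It is hard in $K$ because $K$ lacks some strings. For this reason the
proof gives only a $\Sigma^b_2$ formula in the case of~$\PV$, whereas~\cite{kt08} obtain an
$\NP$ formula from their cryptographic assumption.

Second, we do not know whether the hypothesis of Theorems~\ref{the:linh}
and~\ref{the:nonstrict} can be weakened to $T^i_2 \neq T_2$, if one asks only for a model
of~$T^i_2$. A failure of induction supplies a chain of witnesses, each hard to compute from
the earlier ones, and this is enough to define~$\NN$. Lemma~\ref{lem:coding} needs witnesses
that can be included or left out independently of each other.

\begin{thebibliography}{99}

\bibitem{ajtai}
M.~Ajtai. $\Sigma^1_1$-formulae on finite structures.
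\emph{Annals of Pure and Applied Logic} 24, 1983.

\bibitem{abm}
A.~Atserias, S.~Buss and M.~M\"uller. On the consistency of circuit lower bounds for
non-deterministic time. arXiv:2303.01016, 2023.

\bibitem{am}
A.~Atserias and M.~M\"uller. From G\"odel incompleteness to the consistency of circuit
lower bounds. arXiv:2604.25251, 2026.

\bibitem{bm}
O.~Beyersdorff and S.~M\"uller. A tight Karp--Lipton collapse result in bounded arithmetic.
\emph{ACM Transactions on Computational Logic} 11(4), 2010.

\bibitem{buss86}
S.~Buss. \emph{Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{buss90}
S.~Buss. Axiomatizations and conservation results for fragments of bounded arithmetic.
In \emph{Logic and Computation}, Contemporary Mathematics 106, 1990.

\bibitem{buss95}
S.~Buss. Relating the bounded arithmetic and polynomial time hierarchies.
\emph{Annals of Pure and Applied Logic} 75, 1995.

\bibitem{ck}
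S.~Cook and J.~Kraj\'{\i}\v{c}ek. Consequences of the provability of $\NP \subseteq \P/\poly$.
\emph{Journal of Symbolic Logic} 72(4), 2007.

\bibitem{cn}
S.~Cook and P.~Nguyen. \emph{Logical Foundations of Proof Complexity}.
Cambridge University Press, 2010.

\bibitem{ct}
S.~Cook and N.~Thapen. The strength of replacement in weak arithmetic.
\emph{ACM Transactions on Computational Logic} 7(4), 2006.

\bibitem{fss}
M.~Furst, J.~Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy.
\emph{Mathematical Systems Theory} 17, 1984.

\bibitem{jerabek}
E.~Je\v{r}\'abek. Approximate counting by hashing in bounded arithmetic.
\emph{Journal of Symbolic Logic} 74(3), 2009.

\bibitem{jt}
O.~Je\v{z}il and D.~Tsintsilidas. Parallelism and adaptivity in student-teacher witnessing.
arXiv:2602.19934, 2026.

\bibitem{kechris}
A.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

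\bibitem{kt08}
L.~A. Ko\l{}odziejczyk and N.~Thapen. The polynomial and linear hierarchies in models where
the weak pigeonhole principle fails. \emph{Journal of Symbolic Logic} 73(2), 2008.

\bibitem{kt09}
L.~A. Ko\l{}odziejczyk and N.~Thapen. The polynomial and linear time hierarchies in $V^0$.
\emph{Mathematical Logic Quarterly} 55(5), 2009.

\bibitem{krajicek}
J.~Kraj\'{\i}\v{c}ek. \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}.
Cambridge University Press, 1995.

\bibitem{kpt}
J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy.
\emph{Annals of Pure and Applied Logic} 52, 1991.

\bibitem{pk}
J.~Paris and L.~Kirby. $\Sigma_n$-collection schemas in arithmetic.
In \emph{Logic Colloquium '77}, North-Holland, 1978.

\bibitem{pm}
J.~Paris and G.~Mills. Closure properties of countable non-standard integers.
\emph{Fundamenta Mathematicae} 103, 1979.

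\bibitem{pollett}
C.~Pollett. Structure and definability in general bounded arithmetic theories.
\emph{Annals of Pure and Applied Logic} 100, 1999.

\bibitem{thapen}
N.~Thapen. On the consistency of stronger lower bounds for NEXP.
\emph{Logical Methods in Computer Science} 21(4:23), 2025.

\bibitem{wrathall}
C.~Wrathall. Rudimentary predicates and relative computation.
\emph{SIAM Journal on Computing} 7(2), 1978.

\bibitem{zambella}
D.~Zambella. Notes on polynomially bounded arithmetic.
\emph{Journal of Symbolic Logic} 61(3), 1996.

\end{thebibliography}

\end{document}
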